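\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Normal form for CR deformations]{A short proof of the normal form
theorem for CR structures on compact three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\bdb{\bar{\partial}_{b}}
\newcommand\Hhol{H_{(1,0)}}
\newcommand\Hconj{H_{(0,1)}}
\newcommand\Thol{T_{(1,0)}M}
\newcommand\Def[1]{\Gamma^{#1}(\mathcal{D}ef)}
\newcommand\Harm[1]{\Gamma^{#1}(\mathrm{H}^{1})}
\newcommand\cont[1]{\Gamma_{cont}^{#1}(TM)}
\newcommand\cxcont[1]{\Gamma_{cont}^{#1}(T_{(1,0)}M)}
\newcommand\cdiff[1]{\mathcal{D}_{cont}^{#1}(M)}
\newcommand\cE{\mathcal{E}}
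\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\piRe{\pi_{\mathrm{Re}}}
\newcommand\norm[1]{\|#1\|}

\begin{document}

\begin{abstract}
Bland and Duchamp proved that every small deformation of a compact,
embeddable, strongly pseudoconvex CR three-manifold is carried to a normal
form by a contact diffeomorphism, continuously and with no loss of
Folland-Stein regularity. We give a short proof. The normal form is obtained
from a single iteration, and the mean value inequality takes the place of the
nonlinear estimates in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface in a complex surface carries a field of complex tangent
lines, and a three dimensional CR structure is the abstract version of such a
field. When the structure is strongly pseudoconvex, the underlying real planes
form a contact distribution. On a compact manifold, Gray's theorem \cite{Gray}
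allows one to hold this distribution fixed while the CR structure is deformed.
The local classification of CR structures thus becomes a question about the
orbits of the group of contact diffeomorphisms.

Near an embeddable structure, Bland and Duchamp \cite{BD11} found a normal form
for this action. For each small deformation tensor $\phi$ there is a contact
diffeomorphism $F$ such that
\[
   F^{*}\phi=i\bdb Y+\psi ,
\]
where $iY$ lies in a fixed complement to the real contact vector fields among
the complex ones, and $\psi$ is harmonic. Measured in the spaces of Folland and
Stein, the normal form is as regular as $\phi$, the map $F$ has one more
derivative, and both depend continuously on $\phi$. The difficulty is that
$F^{*}\phi$ involves the composite $\phi\circ F$, and differentiating this with
respect to $F$ costs two derivatives of $\phi$.

In this paper we treat the composite as an independent variable $u$. The
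pull-back is then a smooth function of $(F,u)$ at every level of regularity, so
the mean value inequality applies to it. The normal form equation becomes a
fixed point equation for one unconstrained tensor. Its iterates converge in a
weak norm, and the single inequality \eqref{eq:key} shows both that they stay
bounded in the strong norm and that their limit is continuous in that norm. We
need no coordinate expansion of the action, no tame estimates, and no
bootstrapping.

The paper is arranged as follows. Section~\ref{sec:CR} fixes the terminology
for CR deformations. Section~\ref{sec:FS} treats composition and charts for
contact diffeomorphisms. In Section~\ref{sec:action} we write the action as a
smooth function of $(F,u)$, and in Section~\ref{sec:homotopy} we solve the
linearized problem. The main result, Theorem~\ref{thm:main}, is stated and
proved in Section~\ref{sec:normal}. Apart from elementary properties of the
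function spaces, we quote only two results, both linear and both also used in
\cite{BD11}: Rumin's hypoellipticity theorem, and the solvability of $\bdb$
with a gain of one derivative.

The first slice theorems for this action are due to Cheng and Lee \cite{CL},
who applied the Nash-Moser theorem to smooth structures, and to Bland \cite{B},
who worked in Folland-Stein spaces on $S^{3}$ (see \cite{BD11} for a
correction). Curry and Ebenfelt \cite{CE} later refined the smooth theorem on
$S^{3}$, again by Nash-Moser methods. The work closest to ours is \cite{BD11},
together with its companion \cite{BD14}. From \cite{BD11} we take the
formulation of the theorem, the two projections of Section~\ref{sec:proj}, the
expression of the pull-back as a quotient, and the plan of first solving with a
loss of two derivatives. That paper also singles out the composite, by means of
an auxiliary vector field, and then estimates the resulting remainder term by
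term. Contracting in a weak norm while keeping a bound in a strong one is a
classical device. It is familiar from hyperbolic equations \cite{Kato}, and An
\cite[Lemma~4.1]{An} states a version for conjugacy problems, drawn from work of
Robbin and Robinson.

\subsection{Notation}

We fix a smooth compact three-manifold $M$ without boundary, with a contact
form $\eta$, contact distribution $H=\ker\eta$ and Reeb field $T$. Sections of
$H$ are called \emph{horizontal}, and $d_{H}u=du|_{H}$. Adjoints and the
exponential map refer to a fixed metric adapted to $\eta$ and to the CR
structure of Section~\ref{sec:CR}.

We also fix a smooth embedding $M\subset\R^{N}$, unrelated to these structures.
Vector fields on $M$ and maps $M\to M$ are then $\R^{N}$-valued functions. We
write $\nabla u$ for the gradient in the metric induced from $\R^{N}$, and
$\nabla_{H}u$ for its orthogonal projection to $H$. Thus
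$du(v)=\nabla_{H}u\cdot v$ for $v\in H$.

Banach spaces are regarded as real. The notation $a\prec b$ means $a\le Cb$ for
a constant $C$. Constants and neighbourhoods may depend on the index of
regularity, which is always an integer.

\section{CR structures}
\label{sec:CR}

\subsection{Deformation tensors}

Throughout, $H_{\C}=\Hhol\oplus\Hconj$ is a fixed smooth, embeddable, strongly
pseudoconvex CR structure on $M$. A \emph{deformation tensor} is a complex
linear bundle map $\phi:\Hconj\to\Hhol$. When $\phi$ is small, it determines
the CR structure whose $(0,1)$-bundle is
\[
   H^{\phi}=\{W-\phi(W) : W\in\Hconj\}.
\]
If $F$ is a contact diffeomorphism that is $C^{1}$ close to the identity, the
\emph{pull-back} $F^{*}\phi$ is the deformation tensor defined by
$H^{F^{*}\phi}=(dF)^{-1}H^{\phi}$.

\subsection{The operator $\bdb$}

On functions, $\bdb f=df|_{\Hconj}$. Let $\Thol=T_{\C}M/\Hconj$, which we
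identify with $\Hhol\oplus\C T$. For sections $Z$ of $\Thol$ and $W$ of
$\Hconj$, set
\[
   (\bdb Z)(W)=[W,Z] \mod \Hconj .
\]
This defines a $\Thol$-valued $(0,1)$-form $\bdb Z$, which is a deformation
tensor exactly when $\eta(\bdb Z)=0$. The quotient map identifies the real
vector fields with those sections $Z$ of $\Thol$ for which $\eta(Z)$ is real.

\section{Folland-Stein contact diffeomorphisms}
\label{sec:FS}

Lemma~\ref{lem:comp} and Proposition~\ref{prop:chart} below are due to Bland
and Duchamp \cite{BD14}, as is the use of Rumin's complex to construct a chart.
They are quoted in \cite{BD11}. We include short proofs to keep the nonlinear
analysis self-contained.

\subsection{Folland-Stein spaces}

Let $\Gamma^{0}=L^{2}(M)$, and define Hilbert spaces inductively by
\[
   \Gamma^{j+1}=\{u\in L^{2}(M) : \nabla_{H}u\in\Gamma^{j}\},\qquad
   \norm{u}_{j+1}^{2}=\norm{u}_{0}^{2}+\norm{\nabla_{H}u}_{j}^{2}.
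\]
Smooth functions are dense in each of them. Vector valued functions are treated
componentwise, and sections of a vector bundle by embedding it in a trivial
bundle. We write $\Def{j}$ for the deformation tensors of class $\Gamma^{j}$.
We use four standard facts.

\begin{enumerate}
\item[(F1)] The inclusion $\Gamma^{3}\subset C^{0}$ and the operator
$\nabla:\Gamma^{j+2}\to\Gamma^{j}$ are bounded. Hence
$\Gamma^{5}\subset C^{1}$.
\item[(F2)] Multiplication $\Gamma^{j}\times\Gamma^{k}\to\Gamma^{k}$ is bounded
for $j\ge5$ and $0\le k\le j$. In particular, $\Gamma^{j}$ is then a Banach
algebra, and $a\mapsto1/a$ is smooth near $a=1$.
\item[(F3)] For $j\ge6$, a smooth fibre-preserving map between vector bundles,
linear or not, induces a smooth map on $\Gamma^{j}$ sections. Its derivative is
computed pointwise.
\item[(F4)] If a sequence is bounded in $\Gamma^{j+1}$ and converges in
$\Gamma^{j-1}$, then its limit lies in $\Gamma^{j+1}$ and obeys the same bound,
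and the sequence converges in $\Gamma^{j}$.
\end{enumerate}

Here (F1) is the Sobolev lemma of \cite{FS} together with $TM=H+[H,H]$. Facts
(F2) and (F3) follow from it by the product and chain rules, as in
\cite{Palais}; see \cite[\S\S2.1--2.3]{BD14}. Fact (F4) follows from weak
compactness of balls and the inequality
$\norm{u}_{j}^{2}\prec\norm{u}_{j-1}\norm{u}_{j+1}$, which is one integration by
parts.

\subsection{Composition}

For $j\ge6$, let $\cdiff{j}$ be the set of $C^{1}$ diffeomorphisms $F$ of $M$
that satisfy $dF(H)=H$ and lie in $\Gamma^{j}(M,\R^{N})$. It carries the
topology of that space.

\begin{lemma}
\label{lem:comp}
Let $j\ge6$.
\begin{enumerate}
\item[(a)] The map $(u,F)\mapsto u\circ F$ is continuous from
$\Gamma^{j}\times\cdiff{j}$ to $\Gamma^{j}$, and
$\norm{u\circ F}_{j}\prec\norm{u}_{j}$ locally uniformly in $F$.
\item[(b)] Let $b\mapsto F_{b}\in\cdiff{j}$ be defined on an open ball $U$ in a
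Banach space, and be $C^{1}$ as a map into $\Gamma^{j}(M,\R^{N})$. Then
$(u,b)\mapsto u\circ F_{b}$ is $C^{1}$ from $\Gamma^{j+2}\times U$ to
$\Gamma^{j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction on $k\le j$ that composition is continuous from
$\Gamma^{k}\times\cdiff{j}$ to $\Gamma^{k}$. A change of variables gives
$\norm{u\circ F}_{0}\prec\norm{u}_{0}$ locally uniformly in $F$, and
$F\mapsto u\circ F\in L^{2}$ is continuous for smooth $u$. Density settles the
case $k=0$. Since $F$ preserves $H$, every smooth horizontal field $e$ satisfies
\[
   e(u\circ F)=\bigl((\nabla_{H}u)\circ F\bigr)\cdot eF ,
\]
first for smooth $u$, and then for $u\in\Gamma^{1}$ by density. For
$u\in\Gamma^{k}$, the first factor varies continuously in $\Gamma^{k-1}$ by the
inductive hypothesis, and the second varies continuously in $\Gamma^{j-1}$. So
(F2) completes the induction. The bound follows from continuity at $(0,F)$ and
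linearity in $u$.

(b) Put $G(u,b)h=((\nabla u)\circ F_{b})\cdot F_{b}'h$, where $F_{b}'$ is the
derivative with respect to $b$. By (a), (F1) and (F2), the operator $G(u,b)$
takes values in $\Gamma^{j}$, is norm continuous in $(u,b)$, and has norm
$\prec\norm{u}_{j+2}$ locally uniformly in $b$. As $u$ is $C^{1}$, the identity
\[
   u\circ F_{b+h}-u\circ F_{b}=\int_{0}^{1}G(u,b+th)h\,dt
\]
holds pointwise, and hence in $\Gamma^{j}$. Thus $G$ is the partial derivative
with respect to $b$. The partial derivative with respect to $u$ is the operator
$u\mapsto u\circ F_{b}$ from $\Gamma^{j+2}$ to $\Gamma^{j}$, and the same
identity shows that it is locally Lipschitz in $b$. Both partial derivatives
are therefore continuous.
\end{proof}

\subsection{A chart at the identity}

A section $\alpha$ of $H^{*}$ has a unique extension to a one-form
$\tilde\alpha$ with $d\tilde\alpha|_{H}=0$. Rumin's operator is
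$D\alpha=d\tilde\alpha$. It satisfies $Dd_{H}=0$, and both $D$ and $D^{*}$ have
order two in horizontal derivatives. Set
\[
   \Delta_{0}=d_{H}^{*}d_{H},\qquad \Delta_{1}=(d_{H}d_{H}^{*})^{2}+D^{*}D .
\]

\begin{theorem}[Rumin \cite{Rumin}]
\label{thm:rumin}
The nonnegative operators $\Delta_{0}$ and $\Delta_{1}$ are maximally
hypoelliptic. For $\lambda>0$ and $j\ge0$, the maps
$\lambda+\Delta_{0}:\Gamma^{j+2}\to\Gamma^{j}$ and
$\lambda+\Delta_{1}:\Gamma^{j+4}(H^{*})\to\Gamma^{j}(H^{*})$ are isomorphisms.
\end{theorem}

The space $\cont{j}$ of \emph{contact vector fields} is the kernel in
$\Gamma^{j}(TM)$ of the operator
\[
   \ell X=(\mathcal{L}_{X}\eta)|_{H}=d_{H}(\eta(X))+d\eta(X,\cdot)|_{H}.
\]

\begin{proposition}
\label{prop:chart}
There is a map $\Psi$, defined near the origin of $\cont{7}$, with the following
properties for each $j\ge7$. It restricts to a smooth map from a neighbourhood
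of the origin in $\cont{j}$ to $\Gamma^{j}(TM)$, with $\Psi(0)=0$ and
$d\Psi_{0}X=X$. Moreover,
\[
   X\mapsto F_{X}:=\exp\circ\,\Psi(X)
\]
is a homeomorphism from that neighbourhood onto a neighbourhood of the identity
in $\cdiff{j}$.
\end{proposition}

\begin{proof}
Give $\cW^{j}=\{\alpha\in\Gamma^{j-1}(H^{*}) : D\alpha\in\Gamma^{j-2}\}$ the
graph norm. For smooth functions $a$ and $b$,
\[
   D(a\,d_{H}b)=da\wedge db-d_{H}h\wedge\eta-h\,d\eta,
   \quad\text{where}\quad h\,d\eta|_{H}=d_{H}a\wedge d_{H}b .
\]
By (F1), (F2) and density, $(a,b)\mapsto a\,d_{H}b$ is therefore a bounded
bilinear map $\Gamma^{j}\times\Gamma^{j}\to\cW^{j}$. Write
$\eta=\sum a_{i}\,dx^{i}$ in the coordinates of $\R^{N}$. By (F3), the map
\[
   c(v)=\bigl((\exp v)^{*}\eta\bigr)|_{H}
       =\sum (a_{i}\circ\exp v)\,d_{H}(x^{i}\circ\exp v)
\]
is smooth from $\Gamma^{j}(TM)$ to $\cW^{j}$, with $c(0)=0$ and $dc_{0}=\ell$.

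We construct a right inverse of $\ell$. Given $\alpha\in\cW^{j}$, put
$f=(1+\Delta_{0})^{-1}d_{H}^{*}\alpha\in\Gamma^{j}$ and $\beta=\alpha-d_{H}f$.
Then $d_{H}^{*}\beta=f$ and $D\beta=D\alpha$, so
\[
   (1+\Delta_{1})\beta=\beta+d_{H}\Delta_{0}f+D^{*}D\alpha\in\Gamma^{j-4}.
\]
Hence $\beta\in\Gamma^{j}$ by Theorem~\ref{thm:rumin}. Let $R\alpha=fT+w$, where
$w$ is the horizontal field with $d\eta(w,\cdot)|_{H}=\beta$. Then
$R:\cW^{j}\to\Gamma^{j}(TM)$ is bounded and $\ell R=1$.

By the implicit function theorem, the zero set of $c$ near the origin is a
smooth graph $\Psi(X)=X+R\alpha(X)$ over $\ker\ell$, with $\alpha(0)=0$ and
$d\alpha_{0}=0$. Since $R$ does not depend on $j$, local uniqueness shows that
the maps obtained for different $j$ agree near the origin. Finally, apply (F3)
to $\exp$ and to its fibrewise local inverse. This shows that $v\mapsto\exp v$
is a homeomorphism from the small $\Gamma^{j}$ vector fields onto the
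$\Gamma^{j}$ maps $M\to M$ near the identity. These maps are $C^{1}$
diffeomorphisms by (F1), and $\exp v$ preserves $H$ exactly when $c(v)=0$.
\end{proof}

From now on $\Psi$ is \emph{any} map with these properties. In particular, it
may be the chart of \cite{BD14}, which is the one used in \cite{BD11}.

\section{The action on deformation tensors}
\label{sec:action}

We now separate the composite $\phi\circ F_{X}$ from the rest of the pull-back.
The embedding in $\R^{N}$ allows us to do this globally.

\subsection{A global formula}

Let $p(x)$ be the $N\times N$ complex matrix that is the identity on the fibre
of $\Hhol$ at $x$ and annihilates $\Hconj$, $T$ and the normal space of $M$. We
regard a deformation tensor $\phi$ as a matrix valued function as well, letting
it annihilate $\Hhol$, $T$ and the normal space. This gives a meaning to
$\phi\circ F$, and
\begin{equation}
\label{eq:kernel}
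   H^{\phi}=H_{\C}\cap\ker(p+\phi).
\end{equation}
For a small contact vector field $X$ and an \emph{arbitrary} small matrix valued
function $u$, consider the bundle map
\[
   L=p\,(p\circ F_{X}+u)\,dF_{X}:H_{\C}\to\Hhol .
\]
Its restriction to the line bundle $\Hhol$ is multiplication by a function $A$,
and its restriction to $\Hconj$ is a deformation tensor $B$. Since $X$ is
contact, $[W,X]$ lies in $H_{\C}$ for every section $W$ of $\Hconj$. So $\bdb X$
is also a deformation tensor, given by $(\bdb X)(W)=p[W,X]$. Define
\[
   \cE(X,u)=B/A-\bdb X .
\]

\begin{proposition}
\label{prop:action}
For each $j\ge6$, the map
\[
   \cE:\cont{j+1}\times\Gamma^{j}(M,\C^{N\times N})\to\Def{j}
\]
is defined and smooth near the origin. Both $\cE$ and its partial derivative
with respect to $X$ vanish at the origin. For small $X$ and $\phi$,
\begin{equation}
\label{eq:action}
   F_{X}^{*}\phi=\bdb X+\cE(X,\phi\circ F_{X}).
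\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:chart} and (F3), the functions $F_{X}$ and
$p\circ F_{X}$ depend smoothly on $X$ in $\Gamma^{j+1}$. Only horizontal
derivatives of $F_{X}$ occur in $L$. By (F2), $A$ and $B$ therefore depend
smoothly on $(X,u)$ in $\Gamma^{j}$. At the origin $A=1$ and $B=0$, so $\cE$ is
smooth nearby and $\cE(0,0)=0$.

Let $W$ be a smooth section of $\Hconj$, and let $\partial_{X}$ and
$\partial_{W}$ denote componentwise directional derivatives. Differentiating
$pW=0$ gives $(\partial_{X}p)W=-p\,\partial_{X}W$. Hence the derivative of
$B(W)/A$ at the origin in the direction $(X,0)$ is
\[
   p\bigl((\partial_{X}p)W+p\,\partial_{W}X\bigr)
   =p(\partial_{W}X-\partial_{X}W)=p[W,X]=(\bdb X)(W).
\]
This proves the assertion about the partial derivative.

Now take $u=\phi\circ F_{X}$. The matrix $(p+\phi)(F_{X}(x))$ takes values in
the fibre of $\Hhol$ at $F_{X}(x)$, and $p(x)$ is injective on that fibre when
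$X$ is small. By \eqref{eq:kernel}, $\ker L=(dF_{X})^{-1}H^{\phi}$. On the other
hand, $\ker L=\{W-B(W)/A : W\in\Hconj\}$. Thus $F_{X}^{*}\phi=B/A$.
\end{proof}

\subsection{Complex contact vector fields}

For $Z\in\Thol$, put $Z^{\flat}=d\eta(Z,\cdot)|_{\Hconj}$. The map $\flat$
annihilates $T$ and is an isomorphism from $\Hhol$ to $\Hconj^{*}$; we denote
its inverse by $\sharp$. The formula for $d\eta(W,Z)$ in terms of brackets gives
\[
   \eta(\bdb Z)=\bdb(\eta(Z))+Z^{\flat}.
\]
A section $Z$ is a \emph{complex contact vector field} if this expression
vanishes, that is, if $\bdb Z$ is a deformation tensor. Equivalently, $Z$ has
the form
\[
   Z_{f}=fT-(\bdb f)^{\sharp}
\]
for a complex valued function $f$. Those of class $\Gamma^{j}$ form a closed
subspace $\cxcont{j}$ of $\Gamma^{j}(\Thol)$, on which $\norm{Z_{f}}_{j}$ is
equivalent to $\norm{f}_{j}+\norm{\bdb f}_{j}$. For a real field $X$, the form
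$\eta(\bdb X)$ is the restriction to $\Hconj$ of the real form $\ell X$. Hence
$\cont{j}$ consists of those $Z_{f}\in\cxcont{j}$ for which $f$ is real.

\section{Homotopy operators and the linear normal form}
\label{sec:homotopy}

In this section we define the spaces that appear in the normal form and solve
the linearized problem. Embeddability is used only here. We assume $j\ge1$.

\subsection{Solution operators for $\bdb$}

The following linear result is also the starting point of \cite[\S5.1]{BD11}.

\begin{theorem}[Beals--Greiner \cite{BG}, Miyajima \cite{Miy1,Miy2}]
\label{thm:miyajima}
On a compact, embeddable, strongly pseudoconvex CR three-manifold, let $E$ be
the trivial line bundle or $\Thol$. There is a linear operator $P$, from smooth
$E$-valued $(0,1)$-forms to smooth sections of $E$, such that
\[
   \bdb P\bdb=\bdb
   \quad\text{and}\quad
   \norm{P\alpha}_{k+1}\prec\norm{\alpha}_{k}\quad\text{for all }k\ge0 .
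\]
\end{theorem}

It follows that $\rho=1-P\bdb$ is a bounded projection of $\Gamma^{j}(E)$ onto
the kernel of $\bdb$. We keep the symbols $P$ and $\rho$ for $E=\Thol$, and
write $P_{0}$ and $\rho_{0}$ in the scalar case. The range of $\rho$ is the
space of \emph{CR vector fields}. These are complex contact, since $\bdb$
annihilates them.

\subsection{Two projections}
\label{sec:proj}

For $Z\in\Gamma^{j}(\Thol)$, set
\[
   \hat\cP Z=Z_{f},\qquad f=\rho_{0}(\eta(Z))-P_{0}Z^{\flat}.
\]
Since $\bdb f=-\bdb P_{0}Z^{\flat}$, we have
$\norm{f}_{j}+\norm{\bdb f}_{j}\prec\norm{Z}_{j}$. If $Z=Z_{g}$, then
$f=\rho_{0}g+P_{0}\bdb g=g$. So $\hat\cP$ is a bounded projection onto
$\cxcont{j}$.

For $Z_{f}\in\cxcont{j}$, set
\[
   \piRe Z_{f}=Z_{h},\qquad
   h=(1+\tfrac12\Delta_{0})^{-1}\,\mathrm{Re}\,(f+\bdb^{*}\bdb f).
\]
Theorem~\ref{thm:rumin} gives $\norm{h}_{j+1}\prec\norm{Z_{f}}_{j}$. If $f$ is
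real, then $\mathrm{Re}\,\bdb^{*}\bdb f=\frac12\Delta_{0}f$, and $h=f$. So
$\piRe$ is a bounded real linear projection onto $\cont{j}$. Consequently each
$Z\in\cxcont{j}$ is uniquely of the form $X-iY$, with $X\in\cont{j}$ and $Y$ in
\[
   V^{j}=\{Y\in\cxcont{j} : \piRe(iY)=0\}.
\]

\subsection{The linear normal form}

Define a bounded operator and its kernel by
\[
   \cP=(1-\rho)\hat\cP P:\Def{j}\to\cxcont{j+1},\qquad \Harm{j}=\ker\cP .
\]
If $Z$ is complex contact, so is $P\bdb Z=Z-\rho Z$, and this field is fixed by
$\hat\cP$. Therefore
\begin{equation}
\label{eq:homotopy}
   \rho\,\cP=0,\qquad \cP\bdb Z=Z-\rho Z\quad\text{for }Z\in\cxcont{j+1}.
\end{equation}
We collect the unknowns of the normal form problem in the space
\[
   \cS^{j}=\cont{j+1}\oplus V^{j+1}\oplus\Harm{j}.
\]

\begin{proposition}
\label{prop:linear}
For each $\chi\in\Def{j}$ there is exactly one triple
$\Lambda\chi=(X,Y,\psi)\in\cS^{j}$ such that
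\[
   \chi=-\bdb X+i\bdb Y+\psi,\qquad \rho(X-iY)=0 .
\]
The operator $\Lambda:\Def{j}\to\cS^{j}$ is linear and bounded, and is given by
the same formula for all $j$.
\end{proposition}

\begin{proof}
Put $Z=X-iY$. Applying $\cP$ to $\chi=\psi-\bdb Z$ and using
\eqref{eq:homotopy} forces $Z=-\cP\chi$, and then $\psi=\chi-\bdb\cP\chi$.
Conversely, \eqref{eq:homotopy} shows that these values satisfy $\rho Z=0$ and
$\cP\psi=0$. Finally, $X=\piRe Z$ and $Y=i(Z-X)$.
\end{proof}

\begin{remark}
Each summand of $\cS^{j}$ is the range of a bounded projection that preserves
smoothness. It is therefore the closure of its smooth elements, which is the
definition in \cite{BD11}. In that paper $\cP$ is $\hat\cP P$, without the
factor $1-\rho$, and the theorem is formulated using the splitting of $\Def{j}$
into $\bdb\cxcont{j+1}$ and $\ker\hat\cP P$. Whenever this splitting holds, the
two definitions agree, because $\hat\cP P(\bdb Z+\psi)=(1-\rho)Z$ for
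$\psi\in\ker\hat\cP P$. The extra factor guarantees the splitting for every
choice of $P$ and $P_{0}$.
\end{remark}

\section{The normal form for CR deformations}
\label{sec:normal}

\subsection{Statement of the theorem}

The normal form is the case $\mu=0$ of the next theorem. We allow an error term
$\mu$ in order to obtain the \emph{a priori} estimates of \cite{BD11} at the
same time.

\begin{theorem}
\label{thm:main}
Let $M$ be a compact, embeddable, strongly pseudoconvex CR three-manifold, and
let $s\ge6$. There are $\delta,\epsilon>0$ such that the following holds for all
$\phi,\mu\in\Def{s+2}$ of norm less than $\epsilon$.
\begin{enumerate}
\item[(a)] There is exactly one $(X,Y,\psi)\in\cS^{s}$ with
$\norm{X}_{s+1}<\delta$ such that
\begin{equation}
\label{eq:normal}
   F_{X}^{*}\phi=i\bdb Y+\psi+\mu,\qquad \rho(X-iY)=0 .
\end{equation}
As an element of $\cS^{s}$, it is a $C^{1}$ function of $(\phi,\mu)$.
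\item[(b)] This solution lies in $\cS^{s+2}$, the map $F_{X}$ lies in
$\cdiff{s+3}$, and
\[
   \norm{\Psi(X)}_{s+3}+\norm{X}_{s+3}+\norm{Y}_{s+3}+\norm{\psi}_{s+2}
   \prec\norm{\phi}_{s+2}+\norm{\mu}_{s+2}.
\]
\item[(c)] The map $(\phi,\mu)\mapsto(F_{X},Y,\psi)$ is continuous with values
in
\[
   \cdiff{s+3}\times V^{s+3}\times\Harm{s+2}.
\]
\end{enumerate}
\end{theorem}

Parts (a), (b) and (c) give, respectively, the weak normal form, the
\emph{a priori} estimates and the main theorem of \cite{BD11} (Corollary~6.1.4,
Theorem~6.2.7 and Theorem~6.1.5 of the arXiv version).

\subsection{Proof of the theorem}

Let $K:\Def{j}\to\cont{j+1}$ be the first component of $\Lambda$. By
\eqref{eq:action}, the first equation in \eqref{eq:normal} reads
\[
   -\bdb X+i\bdb Y+\psi=\cE(X,\phi\circ F_{X})-\mu .
\]
Call the left side $\chi$. By Proposition~\ref{prop:linear}, the solutions of
\eqref{eq:normal} are precisely the triples $\Lambda\chi$ for which $\chi$ is a
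fixed point of
\begin{equation}
\label{eq:Theta}
   \Theta(\chi)=\cE(K\chi,\phi\circ F_{K\chi})-\mu .
\end{equation}

\begin{proof}[Proof of (a)]
Apply Lemma~\ref{lem:comp}(b) and Proposition~\ref{prop:action} with $j=s$. They
show that $\Theta$, as a function of $(\chi,\phi,\mu)$, is a $C^{1}$ map
\[
   \Def{s}\times\Def{s+2}\times\Def{s+2}\to\Def{s}
\]
near the origin. For $\phi=\mu=0$ it equals $\cE(K\chi,0)$, so $\Theta$ and
$\partial\Theta/\partial\chi$ vanish at the origin. Choose $r>0$, and then
$\epsilon$, so that $\norm{\partial\Theta/\partial\chi}\le\frac12$ on the ball
$\norm{\chi}_{s}\le r$ and $\norm{\Theta(0)}_{s}<r/2$. Then $\Theta$ contracts
this ball into its interior. Its unique fixed point there is the $\Gamma^{s}$
limit of the iterates $\Theta^{n}(0)$. By the implicit function theorem, the
fixed point is a $C^{1}$ function of $(\phi,\mu)$, and it vanishes at $(0,0)$.

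By continuity, we may choose $\delta$ and decrease $\epsilon$ so that
$\norm{X}_{s+1}<\delta$ implies $\norm{\cE(X,\phi\circ F_{X})-\mu}_{s}\le r$.
Every solution with $\norm{X}_{s+1}<\delta$ then comes from the fixed point just
found. After decreasing $\epsilon$ again, that fixed point does satisfy
$\norm{K\chi}_{s+1}<\delta$.
\end{proof}

In the rest of the proof, $\norm{\cdot}$ stands for $\norm{\cdot}_{s+2}$.

\begin{proof}[Proof of (b)]
Apply Proposition~\ref{prop:action} with $j=s+2$. The map
$(\chi,u)\mapsto\cE(K\chi,u)$ is smooth near the origin in $\Gamma^{s+2}$, and
its derivative with respect to $\chi$ vanishes at the origin. By the mean value
inequality, there are $r'>0$ and $C\ge1$ such that
\begin{equation}
\label{eq:key}
   \norm{\cE(K\chi,u)-\cE(K\chi',u')}
   \le\tfrac12\norm{\chi-\chi'}+C\norm{u-u'}
\end{equation}
whenever $\chi,\chi',u,u'$ have norm at most $r'$. Decrease $r'$ and increase
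$C$ so that, for $\norm{\chi}\le r'$, the field $K\chi$ lies in the
neighbourhood of Proposition~\ref{prop:chart} for $j=s+3$, and
\begin{equation}
\label{eq:bounds}
   \norm{\Psi(K\chi)}_{s+3}+\norm{F_{K\chi}-\mathrm{id}}_{s+3}\le C\norm{\chi},
   \qquad \norm{\phi\circ F_{K\chi}}\le C\norm{\phi}.
\end{equation}
This is possible by smoothness of the chart and Lemma~\ref{lem:comp}(a).

Put $a=2(C^{2}\norm{\phi}+\norm{\mu})$, and decrease $\epsilon$ so that
$a\le r'$. If $\norm{\chi}\le a$, then $\norm{\phi\circ F_{K\chi}}\le r'$, and
\eqref{eq:key} with $\chi'=0$ and $u'=0$ gives
\[
   \norm{\Theta(\chi)}\le\tfrac12a+C^{2}\norm{\phi}+\norm{\mu}=a .
\]
Hence all the iterates $\Theta^{n}(0)$ have norm at most $a$. By (F4), their
limit $\chi$ lies in $\Def{s+2}$, and $\norm{\chi}\le a$. Now (b) follows from
the boundedness of $\Lambda$ and from \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of (c)]
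Let $(\phi_{n},\mu_{n})\to(\phi,\mu)$ in $\Gamma^{s+2}$. Let $\chi_{n}$ and
$\chi$ be the corresponding fixed points, and put $F_{n}=F_{K\chi_{n}}$ and
$F=F_{K\chi}$. By (a), $F_{n}\to F$ in $\Gamma^{s+1}$, and by \eqref{eq:bounds}
the sequence $F_{n}$ is bounded in $\Gamma^{s+3}$. So $F_{n}\to F$ in
$\Gamma^{s+2}$ by (F4), and Lemma~\ref{lem:comp}(a) gives
$\norm{\phi_{n}\circ F_{n}-\phi\circ F}\to0$. Subtracting the fixed point
equations and using \eqref{eq:key}, we obtain
\[
   \tfrac12\norm{\chi_{n}-\chi}
   \le C\norm{\phi_{n}\circ F_{n}-\phi\circ F}+\norm{\mu_{n}-\mu}
   \longrightarrow0 .
\]
Thus $\Lambda\chi_{n}\to\Lambda\chi$ in $\cS^{s+2}$, and $F_{n}\to F$ in
$\cdiff{s+3}$ by Proposition~\ref{prop:chart}.
\end{proof}

\begin{remark}
One may prescribe $\rho(X-iY)=\xi$ for any small CR vector field $\xi$ of class
$\Gamma^{s+1}$. Then $X-iY=\xi-\cP\chi$, so $K\chi$ is replaced by
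$K\chi+\piRe\xi$ in \eqref{eq:Theta}. The proof of (a) applies with $\xi$ as a
further parameter, and it needs only $\mu\in\Def{s}$. Thus the small solutions
of the first equation in \eqref{eq:normal} are parameterized by CR vector
fields.
\end{remark}

\begin{remark}
We used only that $\piRe$ is a projection onto the real contact vector fields
which is bounded in $\Gamma^{s+1}$ and $\Gamma^{s+3}$. The theorem therefore
holds for every choice of the complement $V$ allowed in \cite[\S5.3]{BD11}.
\end{remark}

\end{document}
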